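# A short proof of nonuniqueness for the Zhikov problem, up to the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieślak and Ożański used a Nash iteration to prove that, for $d\ge4$ and $1<p<2(d-1)/(d+1)$, the equation $\operatorname{div}(\nabla u+bu)=0$ on $\mathbb T^d$ has a nontrivial solution $u\in H^1\cap L^{p'}$ for a dense set of divergence-free drifts $b\in L^p$. We give a short proof without iteration. We write down one drift, regularize it in two ways, and distinguish the two limiting solutions with a test function. The argument works for all $d\ge3$ and all $1\le p<2$, which is the sharp range of exponents. It produces bounded solutions and also shows that approximation solutions are not unique.

## 1. Introduction

Let $b$ be a weakly divergence-free vector field on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $f$ have mean zero. A *solution* of
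$$-\operatorname{div}(\nabla u+bu)=f$$
is a mean-zero function $u\in H^1$ such that $bu\in L^1$ and
$$\int(\nabla u+bu)\cdot\nabla\varphi=\int f\varphi\qquad\text{for all }\varphi\in C^\infty(\mathbb T^d).\tag{1}$$

For bounded $b$ the solution is unique. For $b\in L^p$, an *approximation solution* is a solution that is the weak-$*$ limit in $L^{p'}$ of the solutions for some bounded divergence-free drifts $b_n\to b$ in $L^p$. Here $p'$ is the exponent conjugate to $p$.

### Known results

Working on bounded domains, Zhikov [Z] proved uniqueness for $b\in L^2$. He also gave a three-dimensional counterexample with a point singularity and with $b\in L^p$ for every $p<3/2$. His second solution violates the energy inequality, so it is not an approximation solution. Further uniqueness criteria are in [Su].

On the torus, Cieślak and Ożański proved the following.

**Theorem A** [CO, Theorem 6]. *Let $d\ge4$ and $1<p<\frac{2(d-1)}{d+1}$. For every divergence-free $b_0\in L^p$ and every $\eta>0$, there is a divergence-free $b\in L^p$ with $\|b-b_0\|_p\le\eta$ for which (1) with $f=0$ has a nonzero mean-zero solution $u\in H^1\cap L^{p'}$.*

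Their proof is the only one I know of. It is a Nash iteration modelled on [MSz]. Each step uses Mikado densities and fields, correctors, an improved Hölder inequality, a quantitative Riemann–Lebesgue lemma and an antidivergence operator. The paper leaves open whether bounded solutions can be nonunique. It also leaves open uniqueness for $2d/(d+2)<p<2$, even among approximation solutions.

For the time-dependent equation, Moerschell and Sorella [MSo] proved nonuniqueness for every $p<2$, using a multiscale system of pipes and stability estimates for stochastic flows.

### What is new

We give an elementary proof of a stronger statement.

**Theorem 1.** *Let $d\ge3$ and $1\le p<2$. There is an explicit divergence-free field $B\in L^p(\mathbb T^d)$ with the following property. Let $a$ be any bounded divergence-free field, let $\delta>0$, and put $b=a+\delta B$. Then, for some mean-zero $f\in L^\infty$, equation (1) has two distinct approximation solutions in $H^1\cap L^\infty$. Their difference is a nonzero mean-zero solution in $H^1\cap L^\infty$ of (1) with $f=0$.*

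*Theorem 1 implies Theorem A.* Let $a$ be a mollification of $b_0$ with $\|a-b_0\|_p\le\eta/2$, and choose $\delta$ with $\delta\|B\|_p\le\eta/2$. Since $2(d-1)/(d+1)<2$ and $L^\infty\subset L^{p'}$, Theorem A follows. ∎

The restriction $p<2$ is sharp. If $b\in L^2$ and $u\in H^1\cap L^\infty$ solves (1) with $f=0$, then $bu\in L^2$. We may therefore take $\varphi=u$, which gives $\|\nabla u\|_2^2=-\frac12\int b\cdot\nabla(u^2)=0$.

The proof of Theorem 1 uses only calculus, the Lax–Milgram lemma, the Sobolev–Poincaré inequality and weak compactness. Section 4 gives a short proof of the other theorem of [CO], uniqueness of bounded solutions for $b\in W^{1,1}$. We do not treat the variants in other Sobolev classes in [CO, Corollary 7].

### The idea and its sources

In cylindrical coordinates $(r,\theta,z)$, our drift near the axis is
$$B=\nabla F\times\nabla\cos^2\theta=-\nabla F\times\nabla\sin^2\theta,$$
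where $F(r,z)$ is a Cantor function of $z$ averaged at scale $r$. Regularizing the first expression keeps a version of $\cos\theta$ constant along streamlines. Regularizing the second does the same for $\sin\theta$. Cut-off versions of these two functions serve as test functions that tell the regularizations apart. The Cantor set is large enough that $B\in L^p$, and small enough that the test functions have small $H^1$ norm.

Spreading a Zhikov-type point singularity over a Cantor set, with cutoffs adapted to that set, is an idea of Balci, Diening and Surnachev [BDS], who used it for the Lavrentiev gap. Reconnecting streamlines at a singularity in two ways is also the mechanism of [MSo]. The angular integral in (8) below is related to the one in Zhikov's example [Z].

## 2. A bound independent of the drift

This lemma is classical. We include its proof, which is Stampacchia's truncation argument [St].

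**Lemma 2.** *Let $d\ge3$, let $b$ be bounded and divergence-free, and let $f\in L^\infty$ have mean zero. Then (1) has a unique solution $u$. It satisfies (1) for all $\varphi\in H^1$, and*
$$\|u\|_{H^1}+\|u\|_\infty\le C_d\|f\|_\infty .$$

*Proof.* We may assume $\|f\|_\infty\le1$. Since $\int ub\cdot\nabla u=0$ for $u\in H^1$, the Lax–Milgram lemma gives everything except the $L^\infty$ bound. By Chebyshev's inequality there is $k_0=k_0(d)>0$ with $|\{u>k_0\}|\le\frac12$.

For $k\ge k_0$, put $\varphi=(u-k)_+$ and $m(k)=\int\varphi$. Then $m$ is Lipschitz, and $-m'(k)=|\{u>k\}|$ for a.e. $k$. The drift term in (1) vanishes because $u\nabla\varphi=\nabla(\frac12\varphi^2+k\varphi)$. Hence $\|\nabla\varphi\|_2^2\le m$.

Since $\varphi$ vanishes on at least half of the torus, the Hölder and Sobolev–Poincaré inequalities give
$$m\le\|\varphi\|_{\frac{2d}{d-2}}\,(-m')^{\frac{d+2}{2d}}\le C_d\,m^{1/2}(-m')^{\frac{d+2}{2d}}.$$
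Thus $(m^{2/(d+2)})'\le-1/C_d$ a.e. while $m>0$. As $m(k_0)\le\|u\|_2\le C_d$, the function $m$ vanishes at some $k\le C_d$. This means $u\le C_d$. The same argument applies to $-u$. ∎

## 3. Proof of Theorem 1

Call the first three coordinates $x,y,z$, and write $x=r\cos\theta$, $y=r\sin\theta$. The fields, test functions and forcing in Steps 1 and 2 are constructed on $\mathbb R^3$ with compact support in $(-\frac12,\frac12)^3$. We regard them as objects on $\mathbb T^d$ that do not depend on the other coordinates. The other components of the vector fields are zero.

Fix $s\in(0,1)$ with $(2-s)p<2$, which is possible because $p<2$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge2$. Constants $C$ depend only on $s$ and $\chi$.

### Step 1. The drift and its two regularizations

Put $\lambda=2^{-1/s}<\frac12$. Let $K\subset[0,\frac14]$ be the symmetric Cantor set whose $n$th stage consists of $2^n$ intervals of length $\lambda^n/4$. Let $c:\mathbb R\to[0,1]$ be its Cantor function. It is continuous, nondecreasing and locally constant off $K$, and it rises by $2^{-n}=\lambda^{ns}$ across each interval of stage $n$. For $0<t\le\frac14$,
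$$c(z+t)-c(z)\le Ct^s,\qquad |\{z:\operatorname{dist}(z,K)\le2t\}|\le Ct^{1-s}.\tag{2}$$
Indeed, choose $n$ with $\lambda^{n+1}<4t\le\lambda^n$. The interval $[z,z+t]$ meets at most two intervals of stage $n$, so the first quantity is at most $2\lambda^{ns}$. The second is at most $2^n(\lambda^n/4+4t)\le2\lambda^{n(1-s)}$.

For $\rho>0$ define the $C^1$ function
$$F(\rho,z)=\frac1\rho\int_z^{z+\rho}c(t)\,dt .$$
Its derivatives are
$$\partial_zF=\frac{c(z+\rho)-c(z)}{\rho},\qquad \partial_\rho F=\frac{c(z+\rho)-F}{\rho}\in[0,\partial_zF].$$
Therefore, for $\rho\le\frac14$,
$$|\nabla F|\le C\rho^{s-1},\qquad \nabla F=0\ \text{ where }\operatorname{dist}(z,K)\ge\rho,\qquad \int_{\mathbb R}\partial_zF\,dz=1.\tag{3}$$

For $0\le\varepsilon<\frac1{20}$, we write from now on $\rho=\max(r,\varepsilon)$. Define
$$
\begin{aligned}
B_\varepsilon&=\nabla\big[F(\rho,z)\big]\times\nabla\Big[\chi(10r)\,\frac{x^2}{\rho^2}\Big],\\
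\tilde B_\varepsilon&=\nabla\big[F(\rho,z)\big]\times\nabla\Big[\chi(10r)\Big(1-\frac{y^2}{\rho^2}\Big)\Big].
\end{aligned}\tag{4}
$$
Both fields are supported in $\{r\le\frac15,\ \operatorname{dist}(z,K)\le\frac15\}$. For $\varepsilon>0$, each has the form $\nabla P\times\nabla Q=\operatorname{curl}(P\nabla Q)$ with $P,Q$ Lipschitz. So each is bounded and divergence-free.

Set $B=B_0$. Since $x^2+y^2=r^2$, we have $B_\varepsilon=\tilde B_\varepsilon=B$ on $\{r>\varepsilon\}$. The second factors in (4) are bounded by $C/\rho$, so (3) gives
$$|B_\varepsilon|+|\tilde B_\varepsilon|\le C\rho^{s-2}\le Cr^{s-2}.$$
The last function is in $L^p(\mathbb T^d)$ because $(2-s)p<2$. By dominated convergence,
$$B_\varepsilon\to B\quad\text{and}\quad\tilde B_\varepsilon\to B\qquad\text{in }L^p\text{ as }\varepsilon\to0.\tag{5}$$
In particular, $B\in L^p$ is divergence-free.

### Step 2. The test functions and the forcing

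Let $0<\varepsilon<R<\frac1{20}$ and $\kappa(r)=\chi(r/R)$. Define the Lipschitz functions
$$v_\varepsilon=\kappa(r)\,\chi\Big(\frac{\operatorname{dist}(z,K)}\rho\Big)\frac x\rho,\qquad
\tilde v_\varepsilon=\kappa(r)\,\chi\Big(\frac{\operatorname{dist}(z,K)}\rho\Big)\frac y\rho .$$
They are supported in $\{r\le2R,\ \operatorname{dist}(z,K)\le2\rho\}$. On this set each factor is bounded by $1$ and has gradient at most $C/\rho$. By (2) and $\rho\ge r$,
$$\|\nabla v_\varepsilon\|_2^2+\|\nabla\tilde v_\varepsilon\|_2^2\le C\int_0^{2R}\rho^{-2}\rho^{1-s}\,r\,dr\le C\int_0^{2R}r^{-s}\,dr\le CR^{1-s}.\tag{6}$$

Next we compute $B_\varepsilon\cdot\nabla v_\varepsilon$ and $\tilde B_\varepsilon\cdot\nabla\tilde v_\varepsilon$. By (3), both vanish a.e. outside the open set
$$U=\{r<\tfrac1{10},\ \operatorname{dist}(z,K)<\rho\}.$$
On $U$ we have $v_\varepsilon=\kappa x/\rho$ and $\tilde v_\varepsilon=\kappa y/\rho$. Also $\chi(10r)=1$ there, so (4) shows that
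$$B_\varepsilon\cdot\nabla(x/\rho)=0,\qquad\tilde B_\varepsilon\cdot\nabla(y/\rho)=0\qquad\text{a.e. on }U.$$
Thus only the derivative of $\kappa$ contributes. It is supported in $R\le r\le2R$. There $\rho=r$, and both fields equal
$$\nabla F\times\nabla\cos^2\theta=\frac{\sin2\theta}{r}\,\big(\partial_zF\,e_r-\partial_rF\,e_z\big).$$
With the given $\delta>0$, put
$$q=\delta\,\kappa'(r)\,\partial_zF(r,z)\,\frac{\sin2\theta}{r},\qquad g=q\cos\theta,\qquad\tilde g=q\sin\theta .$$
Since $q$ also vanishes outside $U$, we have shown that
$$\delta B_\varepsilon\cdot\nabla v_\varepsilon=g,\qquad\delta\tilde B_\varepsilon\cdot\nabla\tilde v_\varepsilon=\tilde g\qquad\text{a.e.}\tag{7}$$

Take the forcing to be
$$f=-(g+\tilde g).$$
The functions $g,\tilde g,f$ are bounded and do not depend on $\varepsilon$. Integration in $\theta$ shows that they have mean zero.

Where $q\ne0$, we have $v_\varepsilon=\kappa\cos\theta$ and $\tilde v_\varepsilon=\kappa\sin\theta$. Integrating first in $z$ and using (3), we find
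$$\int fv_\varepsilon=-\delta\int_0^\infty\kappa\kappa'\,dr\int_0^{2\pi}\sin2\theta\,(\cos\theta+\sin\theta)\cos\theta\,d\theta=-\delta\cdot\Big(-\frac12\Big)\cdot\frac\pi2=\frac{\pi\delta}4.\tag{8}$$
Replacing the last factor $\cos\theta$ by $\sin\theta$ gives $\int f\tilde v_\varepsilon=\pi\delta/4$ as well.

### Step 3. The two limits differ

Put $M=1+\|a\|_\infty$. By (6), we can fix $R$ so small that
$$M^2\big(\|\nabla v_\varepsilon\|_2^2+\|\nabla\tilde v_\varepsilon\|_2^2\big)\le\frac\delta2\qquad\text{for all }0<\varepsilon<R.$$
This fixes $g$, $\tilde g$ and $f$. Let $u_\varepsilon$ and $\tilde u_\varepsilon$ be the solutions from Lemma 2 with forcing $f$ and drifts $a+\delta B_\varepsilon$ and $a+\delta\tilde B_\varepsilon$, respectively.

Test the equation for $u_\varepsilon$ with $u_\varepsilon-2v_\varepsilon$. By (7) and (8),
$$\|\nabla u_\varepsilon\|_2^2-2\int(\nabla u_\varepsilon+au_\varepsilon)\cdot\nabla v_\varepsilon-2\int u_\varepsilon g=-\int u_\varepsilon(g+\tilde g)-\frac{\pi\delta}2 .$$
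Poincaré's inequality $\|u_\varepsilon\|_2\le\|\nabla u_\varepsilon\|_2$ gives $\|\nabla u_\varepsilon+au_\varepsilon\|_2\le M\|\nabla u_\varepsilon\|_2$. Rearranging,
$$
\begin{aligned}
\int u_\varepsilon(g-\tilde g)
&\ge\frac{\pi\delta}2+\|\nabla u_\varepsilon\|_2^2-2M\|\nabla u_\varepsilon\|_2\|\nabla v_\varepsilon\|_2\\
&\ge\frac{\pi\delta}2-M^2\|\nabla v_\varepsilon\|_2^2\ \ge\ \delta .
\end{aligned}
$$
In the same way, testing the equation for $\tilde u_\varepsilon$ with $\tilde u_\varepsilon-2\tilde v_\varepsilon$ gives $\int\tilde u_\varepsilon(\tilde g-g)\ge\delta$. Adding the two inequalities,
$$\int(u_\varepsilon-\tilde u_\varepsilon)(g-\tilde g)\ge2\delta\qquad\text{for all }0<\varepsilon<R.\tag{9}$$

By Lemma 2, $u_\varepsilon$ and $\tilde u_\varepsilon$ are bounded in $H^1\cap L^\infty$ uniformly in $\varepsilon$. Along some sequence $\varepsilon\to0$, they converge weakly in $H^1$ and weakly-$*$ in $L^\infty$ to mean-zero functions $u$ and $\tilde u$. By (5), both drifts converge to $b=a+\delta B$ strongly in $L^p$, hence in $L^1$. So we may pass to the limit in (1).

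Thus $u,\tilde u\in H^1\cap L^\infty$ are approximation solutions for the same $b$ and $f$. By (9), $\int(u-\tilde u)(g-\tilde g)\ge2\delta$, so $u\ne\tilde u$. ∎

## 4. Uniqueness for $W^{1,1}$ drifts

The other theorem of [CO] is proved there using a dual problem, a maximum principle and a commutator estimate. The commutator of DiPerna and Lions [DL] is enough by itself, and the solution need not be assumed to lie in $H^1$.

**Theorem B** [CO, Theorem 5]. *Let $d\ge2$ and let $b\in W^{1,1}(\mathbb T^d)$ be divergence-free. If $u\in L^\infty$ has mean zero and $\Delta u+\operatorname{div}(bu)=0$ in distributions, then $u=0$.*

*Proof.* In this proof $x,y$ are $d$-dimensional variables. A subscript $\varepsilon$ denotes convolution with $\varepsilon^{-d}\omega(\cdot/\varepsilon)$, where $\omega\ge0$ is a standard mollifier supported in the unit ball.

Mollify the equation and multiply by $u_\varepsilon$. Since $\int u_\varepsilon b\cdot\nabla u_\varepsilon=0$,
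$$\|\nabla u_\varepsilon\|_2^2=\int\big(bu_\varepsilon-(bu)_\varepsilon\big)\cdot\nabla u_\varepsilon .$$
The first factor on the right equals $\int\omega(y)\,u(x-\varepsilon y)\,\big(b(x)-b(x-\varepsilon y)\big)\,dy$. Hence
$$\|\nabla u_\varepsilon\|_2^2\le\|u\|_\infty\int D_\varepsilon\,|\varepsilon\nabla u_\varepsilon|,\qquad D_\varepsilon(x)=\int\omega(y)\int_0^1|\nabla b|(x-t\varepsilon y)\,dt\,dy .$$
By continuity of translations, $D_\varepsilon\to|\nabla b|$ in $L^1$. The functions
$$\varepsilon\nabla u_\varepsilon(x)=\int\nabla\omega(y)\,\big(u(x-\varepsilon y)-u(x)\big)\,dy$$
are uniformly bounded and tend to zero at every Lebesgue point of $u$. Therefore $\|\nabla u_\varepsilon\|_2\to0$. So $u$ is constant, and hence zero. ∎
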